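\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ov}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\title[Blowup at all scales and magnetic instability]{Blowup at all scales and instability of a charge at rest in an analytic magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a charged particle at rest in a real analytic magnetic field in $\R^3$ is Lyapunov unstable, whatever the zero set of the field. The proof rests on a blowup which resolves all scales at once. The same method gives a topological instability criterion for possibly non-isolated equilibria of polynomial systems with a first integral, in any dimension.
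\end{abstract}

\maketitle

\section{Introduction}

The blowup introduced by McGehee \cite{McGehee} replaces a singular point of a flow by an invariant boundary, whose dynamics controls the nearby orbits. Burgos \cite{Burgos} recently carried it over from collisions to equilibria of electromagnetic Lagrangian systems. There, the fixed points on the boundary lie over the directions in which the leading force is radial, and the hyperbolic ones produce orbits asymptotic to the equilibrium. The construction takes its scale from the first non-zero jet of the potential, and it requires the magnetic term to be weaker than this jet.

This paper deals with the opposite situation, where there is no potential at all. The speed is then conserved. Hence no orbit is asymptotic to a state of rest, and instability has to come from orbits on positive energy levels tending to zero. Moreover, if the field vanishes on a singular curve or surface, then no single jet fixes the scale.

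Our scheme resembles that of \cite{Burgos}: blow up, find a boundary point where the motion is radial, and obtain true orbits from hyperbolicity. Rather than a single blowup, we use the resolutions of all finite families of functions, and the radial point is found by the Poincar\'e--Hopf theorem. In the limit over all the resolutions, this point becomes an ordered differential field. Theorems of Scanlon and of Aschenbrenner, van den Dries and van der Hoeven turn it into approximate orbits. Finally, a weak form of hyperbolicity, sufficient to correct these into true orbits, holds without any genericity assumption.

\subsection{Statement of the results}

Let $B$ be a vector field defined near a point $p$ of $\R^3$. A particle of unit mass and charge obeys the Newton--Lorentz equation
\begin{equation}\label{Lorentz}
\dot x=v,\qquad \dot v=v\times B(x),
\end{equation}
and $(p,0)$ is an equilibrium. An equilibrium is \emph{stable} if each of its neighbourhoods contains the positive orbits of all the points of some smaller neighbourhood, and \emph{unstable} otherwise.

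\begin{teo}\label{main}
If $B$ is real analytic and $\Div B=0$, then $(p,0)$ is an unstable equilibrium of \eqref{Lorentz}. The condition on the divergence can be dropped if the zero set of $B$ has dimension at most one near $p$.
\end{teo}

In the first statement, \textbf{nothing is assumed about the zeros of the field}. Enciso and Peralta-Salas \cite{EP} proved instability when $p$ is not a zero or is an isolated one. They also gave a stable example with a smooth divergence-free field, so analyticity cannot be weakened to smoothness. Theorem \ref{main} settles the remaining case for analytic magnetic fields.

For polynomial systems we obtain a general criterion. If $f$ is a polynomial with $f(0)=0$, its \emph{positive Milnor fibre} is the manifold $\{f=\varepsilon,\ |x|\le r\}$, where $0<\varepsilon\ll r\ll 1$. The negative Milnor fibre is the positive one of $-f$.

\begin{teo}[Instability criterion]\label{criterion}
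Let $X$ be a polynomial vector field on $\R^n$ with a polynomial first integral $f$, both vanishing at the origin. Suppose that, near the origin, $X$ has no zero in $\{f>0\}$. If the positive Milnor fibre of $f$ has non-zero Euler characteristic, then the origin is unstable.
\end{teo}

\begin{cor}\label{hamiltonian}
At a stable equilibrium of a polynomial Hamiltonian system, isolated or not, both Milnor fibres of the Hamiltonian have zero Euler characteristic.
\end{cor}

\begin{cor}\label{odd}
Let $n$ be odd. Let $\Omega(x)$ be a skew-symmetric polynomial matrix and $U$ a polynomial with a possibly non-strict local maximum at $0\in\R^n$, for instance $U=0$. Then, the origin is an unstable equilibrium of $\ddot x=-\nabla U(x)+\Omega(x)\dot x$.
\end{cor}

We do not prove Theorem \ref{criterion} for all analytic systems. Nor do we treat non-polynomial fields $B$ which have non-zero divergence and vanish on a surface.

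\subsection{Some history on magnetic instability}

By a classical theorem of Kelvin, gyroscopic forces cannot stabilize a non-degenerate critical point of the potential whose Morse index $j$ is odd. The negative Milnor fibre of the energy is then homotopy equivalent to $S^{j-1}$, so Theorem \ref{criterion} is a degenerate version of this result. Kozlov \cite{Kozlov} related the stabilization of degenerate equilibria to the topology of real algebraic varieties. Asymptotic motions under gyroscopic forces were constructed by Bolotin and Negrini \cite{BN}.

For equation \eqref{Lorentz}, a criterion of Burgos and Paternain \cite{BP} applies under the integrability condition $B\cdot\operatorname{curl}B=0$. The closest work to ours is \cite{EP}. It shows that slow particles follow field lines, and then applies the theorem of Brunella \cite{Brunella} that some field line tends to any isolated zero of an analytic field in $\R^3$. At a non-isolated zero there may be no useful field line. For example, the image of $(-x_2,x_1,0)$ under an analytic volume-preserving map vanishes on a curve, generally bent, and all its other field lines are closed.

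The idea of an index argument after desingularization is due to Brunella. He desingularizes the vector field, while we only desingularize functions. The link between non-oscillating orbits and valuations was studied by Cano, Moussu and Rolin \cite{CMR}. Yuan \cite{Yuan} has recently used generalized power series to find zero-energy asymptotic motions at non-minimum critical points of analytic potentials, in the absence of magnetism.

\section{The radial field of the blowup}\label{radial_section}

Up to the end of section \ref{hyperbolicity}, $X$ is a real analytic vector field near $0\in\R^n$ and $f$ is a real analytic first integral, both vanishing at the origin. We use energy levels which are flat with respect to the radius,
$$\Sigma_r=\{x\ :\ |x|\le r,\ f(x)=e^{-1/r}\}.$$
\textbf{The following hypotheses are assumed in these sections.}
\begin{enumerate}
\item[(S1)] Near the origin, $X$ has no zero in $\{f>0\}$.
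\item[(S2)] For all small $r$, the number $e^{-1/r}$ is a regular value of $f$ on the ball $|x|\le r$ and of its restriction to the sphere $|x|=r$, and $\chi(\Sigma_r)\ne0$.
\end{enumerate}

Denote by $\R\{x\}$ the ring of convergent power series and put
$$\mathcal G=\{a^2+f^{2k}\ :\ a\in\R\{x\},\ k\ge1\}.$$
These germs are positive where $f\neq0$. The next lemma gives a field which is radial in the logarithmic coordinates $\log g$, $g\in\mathcal G$, as far as tangency to the levels of $f$ allows.

\begin{lema}\label{radial}
For every finite $\mathcal F\subset\mathcal G$ there is $C\ge1$ with the following property. For all small $r$, there is a continuous vector field $R$ along $\partial\Sigma_r$ such that $Rf=0$ and, for all $g,h\in\mathcal F$,
\begin{align}
|R\log g|&\le C/r,\label{R1}\\
|R\log(g/h)+\log(g/h)|&\le C\qquad\text{wherever } |\log(g/h)|\le r^{-1/2}.\label{R2}
\end{align}
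\end{lema}
\begin{proof}
By resolution of singularities \cite[Corollary 4.9]{BM}, there is a proper analytic map $\pi$ from a manifold onto a neighbourhood of the origin such that the pullback of $f\prod_{g\in\mathcal F}g$ is locally a monomial times a unit. The same then holds for each factor. Cover $\pi^{-1}(0)$ by finitely many charts, centered on this set, in which $|u_i|<1$ and
$$f\circ\pi=\pm u^\alpha,\qquad g\circ\pi=e_g\,u^{\beta_g},$$
with $\log|e_g|$ and its first derivatives bounded. Here the unit of $f\circ\pi$ has been absorbed in a coordinate. Since $g\ge f^{2k}$, the exponent $\beta_g$ is supported on $J=\{i:\alpha_i>0\}$.

For small $r$, any $x\in\partial\Sigma_r$ equals $\pi(u)$ for some $u$ in one of the charts. Define $\xi\in\R^J$ by $\xi_i=-\log|u_i|$. Then,
$$\alpha\cdot\xi=1/r,\qquad 0<\xi_i\le 1/r,\qquad \log g(x)=-\beta_g\cdot\xi+O(1).$$
Among the coordinate forms and the forms $\beta_g-\beta_h$ on $\R^J$, let $\Lambda$ be the set of those whose absolute value at $\xi$ is at most $2r^{-1/2}$. There are finitely many possibilities for $\Lambda$. Hence, for small $r$, the form $\alpha$ is not in the span of $\Lambda$, since otherwise $1/r=O(r^{-1/2})$. Thus there is $\theta=O(1)$ in $\R^J$, annihilated by $\Lambda$, with $\alpha\cdot\theta=1$. Put
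$$w=\xi-\theta/r,\qquad V=\sum_{i\in J}w_i\,u_i\,\partial_{u_i},\qquad R_x=d_u\pi(V).$$

Since $\alpha\cdot w=0$, we have $R_xf=0$. If $\xi_i\le2r^{-1/2}$, then $|w_iu_i|=\xi_ie^{-\xi_i}\le1$. Otherwise, $w_iu_i=O(r^{-1}e^{-2/\sqrt r})$. Therefore $V$ is bounded and
$$R_x\log g=\beta_g\cdot w+O(1),$$
which gives \eqref{R1} at $x$. If $|\log(g/h)(x)|\le r^{-1/2}$, then $\beta_g-\beta_h\in\Lambda$. This form takes the same value at $w$ and at $\xi$, which gives \eqref{R2} at $x$.

Extend $R_x$ continuously, tangent to the level of $f$. With the constant increased by one, both conditions hold near $x$. They are convex in $R$, so a partition of unity finishes the proof.
\end{proof}

\begin{cor}\label{parallel}
For every finite $\mathcal F\subset\mathcal G$ there is $C\geq 1$ such that, for all small $r$, there are $x\in\partial\Sigma_r$ and $\lambda>0$ for which the vector $\lambda X(x)$ verifies \eqref{R1} and \eqref{R2}.
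\end{cor}
\begin{proof}
Add $g=|x|^4+f^2$ and $h=1+f^2$ to $\mathcal F$. By \eqref{R2}, the field $R$ points out of $\Sigma_r$ for small $r$. Suppose that it is nowhere a positive multiple of $X$. Then, the segment from $-X$ to $R$ never contains zero, so $-X$ can be modified in a collar into a field on $\Sigma_r$ which points outwards and has no zeros. By the Poincar\'e--Hopf theorem, $\chi(\Sigma_r)=0$, contrary to (S2).
\end{proof}

\section{A fixed point on the boundary}

In this section we take the limit of the points in Corollary \ref{parallel}. If $\gamma$ is a positive infinitesimal in an ordered field, put
$$\Ov_\gamma=\{a:|a|\le\gamma^{-k}\text{ for some }k\},\qquad \m_\gamma=\{a:|a|\le\gamma^{k}\text{ for all }k\}.$$
This is a convex valuation ring with its maximal ideal, so the residue field $\Ov_\gamma/\m_\gamma$ is ordered. In a differential field, write $a^\dagger=a'/a$.

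A \emph{pre-$H$-field} \cite[\S10.5]{ADH} is an ordered differential field with a convex valuation ring $\mathcal V$, with maximal ideal $\mathfrak n$, such that
$$a>\mathcal V\ \Rightarrow\ a'>0,\qquad\qquad a\in\mathcal V,\ \ 0\ne b\in\mathfrak n\ \Rightarrow\ a'/b^\dagger\in\mathfrak n.$$

\begin{prop}\label{fixed_point}
After permuting the coordinates and changing their signs, there are an ordered differential field $K_0$ and an $\R$-algebra homomorphism $\R\{x\}\to K_0$ with the following properties. Germs and their images are denoted alike.
\begin{enumerate}
\item $x_1$ is a positive infinitesimal, $|x_j|\le x_1$, $X_1>0$, and $a'=-x_1\,(Xa)/X_1$ for every $a\in\R\{x\}$. In particular, $x_1'=-x_1$.
\item $0<f\in\m_{x_1}$ and $\m_f=\{0\}$.
\item $a^\dagger\in\Ov_{x_1}$ for every non-zero $a\in K_0$.
\item The differential residue field of $\Ov_{x_1}$ is a pre-$H$-field, for a valuation ring whose maximal ideal contains $x_1$.
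\end{enumerate}
\end{prop}
\begin{proof}
Denote by $\exp_k$ the $k$-th iterate of the exponential. For every finite $\mathcal F\subset\mathcal G$, choose $C,r,x,\lambda$ as in Corollary \ref{parallel}, with $1/r>\exp_{\#\mathcal F}(C)$. Take an ultrafilter on the set of all $\mathcal F$ which contains $\{\mathcal F:\mathcal F\supset\mathcal F_0\}$ for every $\mathcal F_0$. The choices define elements $C,r,\lambda$ of the ultrapower $\R^*$, and an infinitesimal point $x$ with $|x|=r$ at which every germ can be evaluated. We may suppose that $|x_j|\le x_1$ for all $j$, so $\Ov_{x_1}=\Ov_r$. Put
$$\mathcal V=\{a\in\R^*:|a|\le\exp_k(C)\text{ for some }k\}.$$
This is a convex subring, closed under the exponential. Its maximal ideal $\mathfrak n$ contains $r$, and $f=e^{-1/r}\in\m_r$. Thus $\mathcal V\subset\Ov_r\subset\Ov_f$.

Let $\mathfrak p$ be the prime ideal of germs with value in $\m_f$, and let $\mathcal A$ be the localization of $\R\{x\}$ at $\mathfrak p$. For $a\in\mathcal A$ put $\delta a=\lambda\,(Xa)(x)$. Note that $\delta f=0$. We claim that every unit $u$ of $\mathcal A$ verifies
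\begin{equation}\label{key}
\frac{\delta u}{u}\in\Ov_r,\qquad\qquad \frac{\delta u}{u}+\log|u|\in\mathcal V\quad\text{if the value of $u$ is a unit of }\Ov_r.
\end{equation}
Write $u=a/b$ with $a,b\notin\mathfrak p$, and put $g=a^2+f^{2k}$, $h=b^2+f^{2k}$. For large $k$ we have $g=a^2(1+\eta)$ with $\eta\in\m_r$, and
$$2\,\delta a/a=(1+\eta)\,\delta g/g.$$
By \eqref{R1}, $\delta g/g\in\Ov_r$. Hence, modulo $\m_r$, we have $2\,\delta a/a\equiv\delta g/g$ and $2\log|a|\equiv\log g$. The same holds for $b$ and $h$, and the first assertion follows. If $u$ is a unit of $\Ov_r$, then so is $g/h$, so $|\log(g/h)|\le r^{-1/2}$. The second assertion then follows from \eqref{R2}.

If $a\in\mathfrak p$, then $a+f^k\notin\mathfrak p$, so $\delta a=\delta(a+f^k)\in f^k\Ov_r$ for every $k$. Thus $\delta\mathfrak p\subset\m_f$, and $\delta a\in\Ov_r$ for every germ $a$. By \eqref{key}, the element
$$\ell=\delta x_1/x_1$$
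is a positive unit of $\Ov_r$, hence $1/\lambda=X_1/(x_1\ell)\in\Ov_f$. By (S1) and the \L ojasiewicz inequality, $|X|$ is bounded below by a power of $f$ on $\{f\ge0\}$ near the origin. So some $X_i$ is not in $\mathfrak p$, and $\lambda=\delta x_i/X_i\in\Ov_f$. Therefore $\lambda$ is a unit of $\Ov_f$. It follows that $X\mathfrak p\subset\mathfrak p$, that $X_1\notin\mathfrak p$ and that $X_1>0$.

Let $K_0$ be the residue field of $\mathcal A$, ordered as a subfield of $\Ov_f/\m_f$. Give it the derivation $-x_1X/X_1$, which is $-\delta/\ell$ on representatives. The first three items are now clear.

For the last item, use the valuation ring induced by $\mathcal V$. If $a\in\mathcal A$ has its value in $\mathcal V$, then $a$ or $a+1$ is a unit of $\mathcal V$, so $\delta a\in\mathcal V$ by \eqref{key}. Let $b\in\mathcal A$ have as value a unit of $\Ov_r$ lying in $\mathfrak n$. Since $\mathcal V$ is closed under the exponential, $-\log|b|>\mathcal V$, and so $\delta b/b>\mathcal V$ by \eqref{key}. Thus $b^\dagger$ is a negative unit of $\Ov_r$ and $a'/b^\dagger\in\mathfrak n$. Both axioms follow on reducing modulo $\m_r$, the first one by taking reciprocals.
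\end{proof}

\section{Hardy fields and Puiseux series: algebraic preliminaries}

This section collects the results that we take from asymptotic differential algebra. They are used only through Proposition \ref{transfer}.

A \emph{Hardy field} is a field of germs of real functions at $\tau=+\infty$ which is closed under differentiation. A differential field is \emph{linearly surjective} if every non-zero scalar linear differential operator over it is onto. An \emph{$H$-closed field} is a Liouville closed, $\omega$-free, newtonian $H$-field in the sense of \cite{ADH}. Such a field is real closed and linearly surjective, and each of its elements is a logarithmic derivative.

Let $E$ be the real closed field of convergent Puiseux series in $x_1$. We regard it as a Hardy field by setting $x_1=e^{-\tau}$.

\begin{enumerate}
\item[(F1)] Every pre-$H$-field extends to an $H$-closed field \cite[\S10.5 and Chapter 16]{ADH}.
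\item[(F2)] Every maximal Hardy field is $H$-closed \cite{ADH2}.
\item[(F3)] Any two $H$-closed extensions of $E$ are elementarily equivalent over $E$.
\end{enumerate}
Assertion (F3) is a case of the quantifier elimination theorem \cite[Theorem 16.0.1]{ADH}. Indeed, the logarithmic derivatives of the non-zero infinitesimals of $E$ all have valuation zero, so $E$ is grounded and has a unique $\Lambda\Omega$-cut \cite[\S16.3]{ADH}.

Consider now a differential field with a valuation ring $\Ov\supset\mathbb Q$, with maximal ideal $\m$. It is \emph{monotone} if $a^\dagger\in\Ov$ for all $a\ne0$. It has \emph{many constants} if every value is the value of a constant. A monotone field is \emph{d-henselian} if its residue field is linearly surjective and every differential polynomial over $\Ov$, with constant term in $\m$ and with linear part non-zero modulo $\m$, has a zero in $\m$.

\begin{enumerate}
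\item[(F4)] Algebraic extensions of monotone fields are monotone. Let $\mathbf k$ be a linearly surjective extension of the differential residue field of a monotone field, in which every element is a logarithmic derivative. Then, the field has a monotone d-henselian extension with many constants, with residue field $\mathbf k$ and with the same value group \cite[\S\S6.2, 6.3, 6.9, Theorem 7.0.1 and \S7.1]{ADH}.
\item[(F5)] If $\mathbf k$ is linearly surjective, then $\mathbf k((t))$, with the coefficientwise derivation, is d-henselian \cite[Theorem 7.0.1]{ADH}.
\item[(F6)] Consider two monotone d-henselian fields with many constants, whose valuation rings contain a common differential subfield. If the residue fields are elementarily equivalent over this subfield and the value groups are elementarily equivalent, then the two fields are elementarily equivalent over it.
\end{enumerate}
Assertion (F6) is Scanlon's theorem \cite{Scanlon}, in the form of \cite[\S\S8.1--8.2]{ADH}, applied to a trivially valued substructure.

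\textbf{From now on, $K$ is the real closure of $K_0$.} It contains $E$ as the real closure of the fraction field of $\R\{x_1\}$.

\begin{prop}\label{transfer}
The field $K$ has a real closed differential extension $L$ with the following properties.
\begin{enumerate}
\item If $|a|\le1$, then $|a'|\le1$.
\item For every $b$ there is $c$ with $c'=b$ and $x_1|c|\le|b|$.
\item Every linear system $q'=Aq+b$ over $L$ has a solution in $L$.
\item Suppose that a finite system of strict inequalities between differential polynomials over $E$ has a solution in $L$. Then, there is $\tau_0$ such that, for every $\tau_1>\tau_0$, the system has a solution in real functions on $[\tau_0,\tau_1]$.
\end{enumerate}
\end{prop}
\begin{proof}
With the valuation ring $\Ov_{x_1}$, the field $K$ is monotone and has a non-trivial divisible value group. Its residue field is the real closure of that of $K_0$. By (F1), it lies in an $H$-closed field $\mathbf k$, which extends $E$. Let $L$ be given by (F4). It is henselian, with real closed residue field and divisible value group, hence it is real closed.

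Let $\mathcal H\supset E$ be a maximal Hardy field and put
$$P=\bigcup_{j\ge1}\mathcal H((t^{1/j})),\qquad t'=0.$$
This field is real closed, with $t$ positive and smaller than every positive element of $\mathcal H$. It has many constants and is d-henselian by (F5). By (F2), (F3) and (F6), $L$ and $P$ are elementarily equivalent over $E$. So it is enough to verify the four items for $P$.

The first holds because the derivative of a bounded germ in a Hardy field tends to zero. For the second, integrate coefficientwise, choosing the leading coefficient $c_0$ to tend to $0$ or $\pm\infty$. Then $c_0^\dagger$ is not integrable, so $|c_0^\dagger|>e^{-\tau}$. Scalar linear equations are solved order by order in $t$, and the third item follows by the cyclic vector lemma.

For the last item, truncate a solution in $P$ to finite sums, without changing the leading term of any inequality. Choose $\tau_0$ so that on $[\tau_0,+\infty)$ the finitely many coefficients are sufficiently differentiable and those leading coefficients do not vanish. Given $\tau_1$, substitute a sufficiently small positive real number for $t$.
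\end{proof}

Writing $a=b\gamma^{\pm k}$ with $|b|\le1$, we see from the first item that the derivation of $L$ preserves $\Ov_\gamma$ and $\m_\gamma$ for every positive infinitesimal $\gamma$.

\section{Hyperbolicity at the fixed point}\label{hyperbolicity}

In this section, solutions in $K$ are turned into real ones. Hyperbolicity takes the form of a quadratic Lyapunov function for the adjoint linearized equation, a classical device in the theory of dichotomies \cite{Coppel}. The first lemma will provide such a function, with a polynomial bound. All norms on vectors and matrices are Euclidean.

\begin{lema}\label{linear}
For every $d$ there is a natural number $\nu$ with the following property. Let $g\in L$ with $0<g\le x_1$, and let $A\in L^{d\times d}$ and $b\in L^d$ have entries bounded by $g^{-2}$. Then, there is $q\in L^d$ such that
$$|q|<g^{-\nu},\qquad |q'-Aq-b|<g.$$
\end{lema}
\begin{proof}
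Otherwise, take a counterexample for each $\nu$ and pass to a non-principal ultrapower $L^*$. It still verifies the first three items of Proposition \ref{transfer}. We obtain $g\in L^*$ and an operator $q\mapsto q'-Aq$ which is not onto over the residue field $\Ov_g/\m_g$. We show by induction on $d$ that this is impossible.

Given $A$ and $b$ over $\Ov_g$, solve $q'-Aq=b$ in $L^*$. If $q\in\Ov_g^d$, we are done. Otherwise, let $c\notin\Ov_g$ be a coordinate of $q$ of largest absolute value and put $w=q/c\in\Ov_g^d$. Then,
$$w'+c^\dagger w-Aw=b/c\in\m_g^d.$$
Some coordinate of $w$ equals one, so $c^\dagger\in\Ov_g$. Over the residue field, the operator thus sends $aw$ to $(a'-c^\dagger a)w$.

It maps this line onto itself. Indeed, given $\beta\in\Ov_g$, choose $e$ with $e'=\beta/c$ and $x_1|e|\le|\beta/c|$. Then $a=ce$ lies in $\Ov_g$ and $a'-c^\dagger a=\beta$. On the quotient by the line, the operator is onto by induction. Hence it is onto.
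\end{proof}

Given $\nu$, a function $g$ and a matrix $A$, put $\kappa=2\nu+7$ and $A_\kappa=A-\kappa g^\dagger\id$. Consider the following conditions on $g$, $A$ and a symmetric matrix $Q$:
\begin{equation}\label{Lyapunov}
\begin{gathered}
0<g<x_1,\qquad |g'|<2,\qquad |A|<g^{-1},\qquad |Q|<g^{-\nu},\\
|Q'-A_\kappa Q-QA_\kappa^T-\id|<1/2.
\end{gathered}
\end{equation}

\begin{lema}[Shadowing]\label{shadowing}
Let $I=[\tau_0,\tau_1]$ have length at least one, with $\tau_0$ sufficiently large in terms of $\nu$. Let $g,Q,\eta$ be $C^1$ and $A$ continuous on $I$, verifying \eqref{Lyapunov} with $x_1=e^{-\tau}$. Let $F(\tau,w)$ and $\partial_wF$ be continuous on the tube $|w-\eta|\le g^{\nu+5}$, with
$$|\partial_wF-A|\le g^{\nu+3},\qquad |\eta'-F(\tau,\eta)|\le g^{\kappa+2}.$$
Then, $w'=F(\tau,w)$ has a solution on $I$ contained in the tube.
\end{lema}
\begin{proof}
For a test function $\psi$ in the interior of $I$, put $\psi^\sharp=\psi'+A_\kappa^T\psi$. Integrating
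$$(\psi\cdot Q\psi)'=\psi\cdot(Q'-A_\kappa Q-QA_\kappa^T)\psi+2\,\psi\cdot Q\psi^\sharp$$
gives $\Vert\psi\Vert_2\le4\Vert g^{-\nu}\psi^\sharp\Vert_2$. So, for continuous $h$, the functional
$$g^{-\nu}\psi^\sharp\mapsto-\int_I\psi\cdot g^{-\kappa}h$$
is well defined and bounded in $L^2$. Represent it by the element $\omega$ of the closure of its domain. Then $\omega$ is linear in $h$ and $\Vert\omega\Vert_2\le4\Vert g^{-\kappa}h\Vert_2$. The function $g^{-\nu}\omega$ is a weak, hence classical, solution of $u'=A_\kappa u+g^{-\kappa}h$. Thus $Gh=g^{\kappa-\nu}\omega$ solves $u'=Au+h$.

From this equation we get $|(g\omega)'|\le(1+2\kappa)|\omega|+|g^{-\kappa}h|$. Put $\Vert h\Vert=\sup g^{-\kappa-1}|h|$. Since $\sup|g\omega|\le\Vert g\omega\Vert_2+\Vert(g\omega)'\Vert_2$ and $\Vert g\Vert_2\le1$, it follows that
$$|Gh|\le C\,g^{\nu+6}\,\Vert h\Vert,$$
where $C\ge1$ depends only on $\nu$. Suppose that $Ce^{-\tau_0}\le1/2$. Then, the map
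$$h\mapsto F(\tau,\eta+Gh)-\eta'-A\,Gh$$
is defined on the ball $\Vert h\Vert\le1$, has Lipschitz constant at most $1/2$, and sends zero to an element of norm at most $1/2$. If $h$ is its fixed point, then $\eta+Gh$ is the solution.
\end{proof}

Fix a natural number $q$ and put $z=x_1^{1/q}\in E$. Let $\mathcal R=\R\{z,y\}[p]$, where $y$ and $p$ are possibly empty tuples of variables. Write $(y,p)=(w,\sigma)$, where $\sigma$ is one of the variables, and consider a system
\begin{equation}\label{system}
w'=F(z,w,\sigma),\qquad \Phi(z,w,\sigma)=0.
\end{equation}
Here $\Phi\in\mathcal R$, and the components of $F$ lie in $\mathcal R[1/\Delta]$ for some multiple $\Delta\in\mathcal R$ of $\partial_\sigma\Phi$. We also allow $\sigma$ and $\Phi$ to be absent.

\begin{prop}[Realization]\label{realization}
Consider an $\R\{z\}$-algebra homomorphism $\mathcal R\to K$ and an element $\gamma\in K$ with $0<\gamma\le x_1$. Suppose that, in $K$,
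\begin{enumerate}
\item $|y_i|,|p_i|\le2x_1$, and $|y|^k<\gamma$ for some $k$;
\item $\Delta>0$ and $\Delta\notin\m_\gamma$;
\item the equations \eqref{system} hold modulo $\m_\gamma$.
\end{enumerate}
Then, there is $\tau_0$ such that, for every $\tau_1>\tau_0$, the system \eqref{system} with $z=e^{-\tau/q}$ has a real solution on $[\tau_0,\tau_1]$ along which $\Delta>0$ and $|y_i|,|p_i|\le4e^{-\tau}$.
\end{prop}
\begin{proof}
Replacing $\gamma$ by a power, suppose that $\gamma<x_1$ and $\Delta>3\gamma$. The Jacobian of $F$ along the constraint is the matrix over $\mathcal R[1/\Delta]$ given by
$$\mathcal J=\partial_wF-\partial_\sigma F\,\partial_w\Phi/\partial_\sigma\Phi.$$

First we record a fact about real points. Let $\gamma$ be, for the moment, a small positive real, and let $\zeta=(z,w,\sigma)$ be a real point near the origin with $\Delta(\zeta)>\gamma$. Within distance $2\gamma^2$ of $\zeta$ we have $\Delta>\gamma/2$ and $|\partial_\sigma\Phi|\ge c\gamma$, and the derivatives of $F$ and $\mathcal J$ are bounded by a fixed power of $1/\gamma$. Hence the following holds for every sufficiently large $m$, depending only on the system. If $|\Phi(\zeta)|$ and $|\tilde w-w|$ are at most $\gamma^m$, then $\Phi(z,\tilde w,\cdot)$ has a unique zero $\tilde\sigma$ within $\gamma^2$ of $\sigma$, and
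\begin{equation}\label{implicit}
|(F,\mathcal J)(z,\tilde w,\tilde\sigma)-(F,\mathcal J)(\zeta)|\le\gamma^{-m}\big(|\Phi(\zeta)|+|\tilde w-w|\big).
\end{equation}

Return to $K$. Every $a\in\R\{z,y\}$ is bounded there by a real number, because $c\pm a$ is a square for $c>|a(0)|$. Let $A$ be the value of $\mathcal J$ and put $g=\gamma^m$, with $m$ as above and so large that $|A|<1/g$. Let $\nu$ be given by Lemma \ref{linear} for the dimension of the space of symmetric matrices. Since $g$ is infinitesimal, the map $Q\mapsto A_\kappa Q+QA_\kappa^T$ has entries bounded by $g^{-2}$. So there is $Q$ over $L$ verifying \eqref{Lyapunov}.

Denote by a superscript $N$ the deletion, in numerators and denominators, of all terms of degree at least $N$ in $y$. The results are rational in $(y,p)$ with coefficients in $E$. For an element of $\mathcal R$ the error is $O(|y|^N)$, both in $K$ and at real points near the origin. Consider the system in the unknowns $w,\sigma,\gamma,A,Q$ formed by \eqref{Lyapunov}, with $g=\gamma^m$, and
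\begin{gather*}
0<\gamma<x_1,\qquad |y|^k<\gamma,\qquad |y_i|,|p_i|<3x_1,\qquad\Delta^N>2\gamma,\\
|\Phi^N|<g^{\kappa+4},\qquad |w'-F^N|<g^{\kappa+4},\qquad |A-\mathcal J^N|<g^{\kappa+4}.
\end{gather*}
Fix $N$ so large that the truncation errors in $\Delta,\Phi,F,\mathcal J$ are less than $g^{\kappa+5}$, at the given point over $K$ and also at any real solution of this system for large $\tau$. This is possible because $|y|^k<\gamma$. The system then has a solution in $L$.

After squaring norms and clearing denominators, Proposition \ref{transfer} gives real solutions on every interval $[\tau_0,\tau_1]$, for a fixed and large $\tau_0$. Take one, with $\tau_1\ge\tau_0+1$, and call its $w$-component $\eta$. Along it, $\Delta>\gamma$, while $\Phi$, $\eta'-F$ and $A-\mathcal J$ are bounded by $2g^{\kappa+4}$. By \eqref{implicit}, the function $\tilde F(\tau,\tilde w)=F(z,\tilde w,\tilde\sigma)$ verifies, on the tube $|\tilde w-\eta|\le g^{\nu+5}$,
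$$|\partial_{\tilde w}\tilde F-A|\le4g^{\kappa+3}+g^{\nu+4},\qquad |\eta'-\tilde F(\tau,\eta)|\le4g^{\kappa+3}.$$
Lemma \ref{shadowing} now gives the result.
\end{proof}

\section{Instability I: polynomial case}

\begin{proof}[Proof of Theorem \ref{criterion}]
Consider the positive critical values of $f$ on the ball of radius $r$ and of its restriction to the boundary sphere. For each $r$ there are finitely many, and they depend semialgebraically on $r$. So they exceed a fixed power of $r$ when $r$ is small. Hence $\Sigma_r$ is the positive Milnor fibre, and (S1), (S2) hold.

Apply Proposition \ref{realization} with $q=1$, no variables $y$, no constraint, and
$$p=(x_2,\ldots,x_n),\qquad F_j=-x_1X_j/X_1,\qquad \Delta=X_1,\qquad\gamma=f.$$
Its hypotheses follow from the first two items of Proposition \ref{fixed_point}. The real solutions are reparametrized arcs of orbits of $X$ along which $X_1>0$. They start at distance $O(e^{-\tau_1})$ from the origin and reach the hyperplane $x_1=e^{-\tau_0}$ in positive time. As $\tau_1$ is arbitrary, the origin is unstable.
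\end{proof}

\begin{proof}[Proof of Corollaries \ref{hamiltonian} and \ref{odd}]
Normalize the Hamiltonian to vanish at the equilibrium. It then vanishes at all nearby critical points, so Theorem \ref{criterion} applies to it and to its opposite.

For the second corollary, suppose that $U(0)=0$ and take $f=|v|^2/2+U(x)$. Near the origin there is no equilibrium with $f>0$. The positive Milnor fibre is an $S^{n-1}$-bundle over a small sublevel set of $|x|^2-2U(x)$. This polynomial has a strict local minimum at the origin, so the sublevel set is contractible. The Euler characteristic is therefore two.
\end{proof}

\section{Instability II: analytic case}

This section proves Theorem \ref{main}. Suppose that $p=0$ and that $B$ is not identically zero, the other case being trivial. Take
$$X=(v,\,v\times B),\qquad f=|v|^2.$$
Then $\Sigma_r$ is the product of a ball and $S^2$, so (S1) and (S2) hold. Since $f\in\m_{x_1}$, the largest coordinate in Proposition \ref{fixed_point} is a position coordinate. Thus the change of coordinates there can be taken to be a rotation of $\R^3$, acting on both $x$ and $v$.

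On $K$ we use the derivation $\partial a=-a'/x_1$, which extends $X/v_1$, and we put
$$Y=\partial x=v/v_1.$$
We have $Y_1=1$. Applying the first item of Proposition \ref{transfer} to $x_j/x_1$ gives $|Y_j|\le2$. Equation \eqref{Lorentz} gives
\begin{equation}\label{direction}
v_1\,\partial Y=Y\times B-(Y\times B)_1\,Y.
\end{equation}

Proposition \ref{realization} can no longer be applied with $\gamma=f$, since the Taylor series of $B$ need not converge at that scale. We first find a scale at which it does. For $0<\gamma\le x_1$, consider the prime ideal
$$\mathfrak q_\gamma=\{a\in\R\{x_1,x_2,x_3\}\ :\ a\in\m_\gamma\}.$$
It does not contain $x_1$, so its height is at most two.

\begin{lema}\label{scale}
There are a root $z=x_1^{1/q}$, a pair $\varphi\in(z\R\{z\})^2$ and $\gamma\in K$ with $0<\gamma\le x_1$ such that:
\begin{enumerate}
\item $y=(x_2,x_3)-\varphi(z)$ verifies $|y_j|\le x_1$ and $|y|^2<\gamma$;
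\item either $f\notin\m_\gamma$, or $\mathfrak q_\gamma$ has height at most one.
\end{enumerate}
\end{lema}
\begin{proof}
Suppose that some $\mathfrak q_\gamma$ has height two. By the Weierstrass finiteness theorem, the quotient by it is finite over $\R\{x_1\}$. Hence $x_2$ and $x_3$ are algebraic over $E$ in the ordered field $\Ov_\gamma/\m_\gamma$. As $E$ is real closed, $(x_2,x_3)$ is congruent modulo $\m_\gamma$ to a pair of infinitesimals of $E$. This pair does not depend on $\gamma$, because $\m_\gamma\subset\m_{x_1}$ and $E\cap\m_{x_1}=\{0\}$.

If $\mathfrak q_{x_1}$ has height at most one, take $q=1$, $\varphi=0$ and $\gamma=x_1$. Otherwise, let $\varphi(z)$ be the above pair and take $\gamma=|y|^2+f$. If both alternatives in the second item failed, then $y$ and $f$ would lie in $\m_\gamma$. Then so would $\gamma$, which is impossible.
\end{proof}

Fix these data and write $y=(y_2,y_3)$. The ring $\R\{z,y\}=\R\{z,x_2,x_3\}$ is obtained from $\R\{x_1,x_2,x_3\}$ by adjoining a $q$-th root of $x_1$. So it maps to $K$, as Proposition \ref{realization} requires.

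Call a family of arcs in $\R^3$ \emph{crossing} if there is $r>0$ such that, for every $\delta>0$, some arc of the family joins $\{|x|<\delta\}$ to $\{|x|>r\}$. The real solutions given by Proposition \ref{realization} always yield a crossing family, namely $\tau\mapsto(e^{-\tau},\varphi(z)+y)$.

\begin{lema}\label{crossing}
Suppose that there is $r>0$ such that, for every $\delta>0$, some solution of \eqref{Lorentz} with speed less than $\delta$ visits both $\{|x|<\delta\}$ and $\{|x|>r\}$, in either order. Then, the origin is unstable.
\end{lema}
\begin{proof}
A stable origin has arbitrarily small open positively invariant neighbourhoods $W$. The flow $\phi_t$ preserves Lebesgue measure, so $\phi_t(W)$ is dense in $W$ for $t\ge0$. Hence $\phi_t(\overline W)=\overline W$. Thus $\overline W$ is invariant in both time directions, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
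\emph{Case 1: $f\notin\m_\gamma$.} As $f=v_1^2|Y|^2$, we have $v_1\notin\m_\gamma$. Apply Proposition \ref{realization}, with $p=v$ and $\Delta=v_1$, to the system
$$y_j'=-x_1v_j/v_1-\varphi_j(z)',\qquad v'=-x_1\,(v\times B)/v_1.$$
Its real solutions are reparametrized solutions of \eqref{Lorentz}. Their speed is constant, hence it is $O(e^{-\tau_1})$, and Lemma \ref{crossing} applies.

\medskip
In the remaining cases, $v_1\in\m_\gamma$ and $\mathfrak q_\gamma$ has height at most one. We write $\equiv$ for equality in the ordered differential field $\Ov_\gamma/\m_\gamma$.

If $B\not\equiv0$, put $\tilde B=B$. Taking the vector product of \eqref{direction} with $Y$ then gives $Y\times\tilde B\equiv0$.

If $B\equiv0$, then $\mathfrak q_\gamma$ is generated by an irreducible germ $s$, and
$$B=s^k\tilde B,\qquad k\ge1,\qquad\tilde B\not\equiv0.$$
The quotient by $\mathfrak q_\gamma$ lies in an ordered field. By the real analytic Nullstellensatz \cite{Risler}, the zero set of $s$ has dimension two. So we are under the hypothesis $\Div B=0$, which reads
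\begin{equation}\label{tangent}
k\,\tilde B\cdot\nabla s=-s\,\Div\tilde B.
\end{equation}

\emph{Case 2: $Y\times\tilde B\equiv0$.} Then $\tilde B_1\not\equiv0$ and
$$y_j'\equiv-x_1\tilde B_j/\tilde B_1-\varphi_j(z)'.$$
Proposition \ref{realization}, with $\Delta=\pm\tilde B_1$, gives a crossing family of regular integral arcs of $\tilde B$. If $B=s^k\tilde B$, then the set $\{s\ne0\}$ is dense, and by \eqref{tangent} it is invariant under $\tilde B$. So each arc is a limit of integral arcs contained in this set. In either event, there is a crossing family of field lines on which $B$ does not vanish. Lemmas \ref{field_line} and \ref{crossing} give instability.

\medskip
There remains the possibility that $B=s^k\tilde B$ and $Y\times\tilde B\not\equiv0$. Some first partial derivative of $s$ has lower order than $s$, so $\nabla s\not\equiv0$. Differentiating $s\equiv0$ gives $Y\cdot\nabla s\equiv0$, and \eqref{tangent} gives $\tilde B\cdot\nabla s\equiv0$. Hence, in the residue field, $Y\times\tilde B$ is a non-zero multiple of $\nabla s$.

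By \eqref{direction}, $\det(Y,\,Y\times\tilde B,\,\partial Y)=0$ in $K$. So, in the residue field, $\partial Y$ is a linear combination of $Y$ and $\nabla s$. The coefficients are determined by $\partial Y_1=0$ and $\partial^2s\equiv0$. Denoting the partial derivatives of $s$ by $s_j$, we get
\begin{equation}\label{geodesic}
\partial Y\equiv-\frac{\Hess\,s\,(Y,Y)}{|\nabla s|^2}\,(\nabla s-s_1Y).
\end{equation}
This is the equation of the geodesics of $\{s=0\}$, parametrized by $x_1$.

\medskip
\emph{Case 3: $\Hess\,s\,(Y,Y)\equiv0$.} Then $\partial Y\equiv0$, so $D^js(x)(Y,\ldots,Y)\equiv\partial^js\equiv0$ for every $j$. Let $Y^0\in\R^3$ be the real vector infinitesimally close to $Y$. It is non-zero, and $D^js(0)(Y^0,\ldots,Y^0)=0$ for every $j$. Therefore $B$ vanishes on the line $\R Y^0$ near the origin. A particle moves freely along this line at any speed, so the origin is unstable.

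\medskip
\emph{Case 4: $\Hess\,s\,(Y,Y)\not\equiv0$.} Since $Y\cdot\nabla s\equiv0$ and $Y_1=1$, one of $s_2,s_3$ is non-zero in the residue field, say $s_3$. Put $p=x_2'$, so that $|p|\le2x_1$ and
$$Y_2=-p/x_1,\qquad Y_3\equiv-(s_1+s_2Y_2)/s_3.$$
Substitute these expressions in the second component of \eqref{geodesic}. Together with $y_2'=p-\varphi_2(z)'$, this gives a system \eqref{system} with
$$w=(y_2,p),\qquad\sigma=y_3,\qquad\Phi=s.$$
Take for $\Delta$, up to sign, the product of $x_1s_3|\nabla s|^2$ with the numerators of $\Hess\,s\,(Y,Y)$ and $\nabla s\cdot(Y\times\tilde B)$. Then $\Delta\not\equiv0$, and Proposition \ref{realization} applies.

Along a real solution, the third component of the geodesic equation follows from differentiating $s=0$ twice. Thus we obtain a crossing family of geodesic arcs of $\{s=0\}$. Since $\Delta\ne0$ on them, they verify the hypotheses of Lemma \ref{geodesic_lemma}. That lemma and Lemma \ref{crossing} complete the proof.
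\end{proof}

\appendix

\section{Slow particles along field lines and geodesics}

With dots now denoting derivatives with respect to arc length, the solutions of \eqref{Lorentz} with speed $\varepsilon$ are given by
\begin{equation}\label{slow}
\dot x=T,\qquad\varepsilon\dot T=T\times B(x),\qquad|T|=1.
\end{equation}
The first lemma is due to Enciso and Peralta-Salas \cite{EP}, who give a sharper estimate. We include a short proof for completeness.

\begin{lema}\label{field_line}
Every compact arc of a field line on which $B$ does not vanish is a uniform limit of solutions of \eqref{slow} as $\varepsilon\to0$.
\end{lema}
\begin{proof}
On a compact neighbourhood of the arc, put $N=B/|B|$ and $Z=DN(N)$. Start at the initial point of the arc with $T=N$. Since $\dot T\cdot N=0$ and $DN$ takes values orthogonal to $N$, the function $e=|T-N|^2$ verifies
$$\dot e=-2\,(T-N)\cdot DN(T)=-2\,T\cdot Z+O(e).$$
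Moreover,
$$T\cdot Z=(T\times N)\cdot(Z\times N)=\varepsilon\,\dot T\cdot(Z\times N)/|B|.$$
Integrating by parts, the integral of this term is $O(\varepsilon)$. By Gronwall's inequality, $e=O(\varepsilon)$ as long as the solution stays in the neighbourhood. Hence $\dot x=N(x)+O(\sqrt\varepsilon)$, and a second application of the inequality gives the result.
\end{proof}

The second lemma describes motion along a neutral sheet, as in \cite{Speiser}. Its proof is an energy estimate of the kind used for strong constraining forces \cite{RU}.

\begin{lema}\label{geodesic_lemma}
Let $B=s^k\tilde B$, with $\tilde B$ tangent to $\{s=0\}$. Let $c$ be a compact unit speed geodesic arc of this surface along which $\nabla s\ne0$. Suppose that
$$a(x,T)=\Hess\,s\,(T,T),\qquad b(x,T)=\nabla s\cdot(T\times\tilde B)$$
do not vanish along $(c,\dot c)$. Then, with one of its two orientations, $c$ is a uniform limit of solutions of \eqref{slow} as $\varepsilon\to0$.
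\end{lema}
\begin{proof}
Reversing the orientation changes the sign of $b$ but not that of $a$. So we may suppose that $a+\sigma^kb=0$ has a real root $\sigma_0(x,T)$ with the sign of $a$. It is smooth on a compact neighbourhood of $(c,\dot c)$, and $\sigma_0^{k-1}b=-a/\sigma_0<0$.

Put $\mu=\varepsilon^{1/k}$, $\sigma=s(x)/\mu$ and $\zeta=\sigma-\sigma_0(x,T)$. Along a solution,
$$\dot T=\sigma^k\,T\times\tilde B,\qquad\mu\ddot\sigma=a+\sigma^kb=-\partial_\zeta\Psi(x,T,\zeta),$$
where $\Psi$ is $\zeta^2$ times a smooth function which is positive for $|\zeta|\le\zeta_0$, with $\zeta_0>0$ fixed. The following estimates hold while $(x,T)$ stays in the neighbourhood and $|\zeta|\le\zeta_0$.

The derivative $\dot\sigma_0$ is a smooth function of $(x,T,\zeta)$, so $\ddot\sigma_0=O(1+|\dot\zeta|)$. Hence $\mathcal E=\mu\dot\zeta^2/2+\Psi$ verifies
$$\dot{\mathcal E}=-\mu\,\dot\zeta\,\ddot\sigma_0+O(\zeta^2)=O(\mathcal E+\mu).$$
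Choose initial data within $O(\mu)$ of $(c(0),\dot c(0))$ such that $s(x)=\mu\,\sigma_0(c(0),\dot c(0))$ and $\nabla s\cdot T=0$. Then $\mathcal E(0)=O(\mu)$, and Gronwall's inequality gives $\zeta=O(\sqrt\mu)$. Therefore,
$$\dot x=T,\qquad\dot T=-\frac ab\,T\times\tilde B+O(\sqrt\mu).$$
Along $c$ we have $\dot c\times\tilde B=b\,\nabla s/|\nabla s|^2$, so $(c,\dot c)$ solves this system without the error term. By Gronwall's inequality again, for small $\mu$ the solution stays within $O(\sqrt\mu)$ of $(c,\dot c)$ along the whole arc.
\end{proof}

\end{document}
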